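\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\mathsf d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{\Large\bf Phase shifts of interacting dispersive shock waves\\ of the Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The small dispersion limit of the Korteweg-de Vries equation is studied for decreasing data made of any number of steps. The complete leading order solution is established at every point with $t>0$, for any number of phases. Its order one phase shift is an explicit Abelian integral of the logarithms of the transmission coefficients of the steps. The shift is not constant, and one step displaces the oscillations created by another even before the two shocks meet.
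\end{abstract}

\section{Introduction}

When the dispersion parameter $\eps$ is small, a downward step in the data for the Korteweg-de Vries (KdV) equation develops into a dispersive shock wave (DSW). Gurevich and Pitaevskii (GP)~\cite{GP} described it by a self-similar solution of Whitham's equations~\cite{Wh}. Modulation theory, in its one-phase or multiphase~\cite{FFM} form, gives the slow parameters of the wave and the part of its phase of order $1/\eps$. The value of the solution at a point also depends on the part of order one, the phase shift.

Ablowitz, Cole and Rumanov~\cite{ACR} carried one-phase Whitham theory to higher order. From this formal theory and from numerics they concluded that the shift is constant for step and steplike data. They noted a conflict with the long time formula of~\cite{EGKT,EGT} and left it open. The long time formula is proved in~\cite{EPT,Pi} for smooth steplike data, inside the DSW, with error $O(1/t)$. Recent work has turned to the edges of a single shock, see e.g.~\cite{FWZ} for the defocusing nonlinear Schr\"odinger (NLS) equation.

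Long time results apply to small dispersion only because one step has no length scale. With several steps a fixed distance apart, the two limits differ. The DSWs collide and form multiphase regions, which have been studied by Whitham theory~\cite{GT} and numerically~\cite{ABH}. Their merging as $t\to\infty$ at fixed $\eps$ was derived by matched asymptotics in~\cite{AB}. The Lax-Levermore theory~\cite{LL} gives weak limits only, and the pointwise theory of~\cite{DVZ}, in which the shift is constant, concerns analytic one-hump data. The closest pointwise result for two jumps appears to be~\cite{JM}, on a square barrier for focusing NLS in regions of genus zero and one. We know of no result giving the phases for KdV with more than one step.

In this paper we find the phase shifts for any decreasing staircase. Each step may be sharp or may have an arbitrary monotone profile of width $O(\eps)$. The result, Theorem~\ref{main}, holds at every $(x,t)$ with $t>0$, with no assumption on the number of phases and no genericity condition. It is stated in section~\ref{s:main}. Sections~\ref{s:scat} and~\ref{s:fg} set up the exact and the limiting problems, and section~\ref{s:proof} contains the proof. In section~\ref{s:ex} we evaluate the shift for one and two steps and compare with~\cite{ACR}. Two auxiliary statements are proved in the appendices.

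\section{Approach to the phase shifts; main results}\label{s:main}

We consider
\begin{equation}
\partial_tu+6u\partial_xu+\eps^2\partial_{xxx}u=0,\qquad u(z,0)=u_0(z).\label{kdv}
\end{equation}
Fix levels $1=c_0>c_1>\dots>c_N=0$ and positions $x_1<\dots<x_N$, and put $\ell_l=x_{l+1}-x_l$. For $l=1,\dots,N$ let $V_l(y)$ be any non-increasing function equal to $c_{l-1}$ for $y\le-L$ and to $c_l$ for $y\ge L$. We take
\begin{equation}
u_0(z)=V_l\big((z-x_l)/\eps\big)\quad\text{for }|z-x_l|\le\eps L,\label{data}
\end{equation}
and $u_0=c_j$ on the remaining intervals, the plateaus $j=0,\dots,N$. The solution $u$ is the one given by inverse scattering, eq.~(\ref{dyson}) below.

The spectral parameter $\la$ lies in the upper half-plane, and values on the real axis are limits from above. We write $p_l=\sqrt{\la+c_l}$ and $k=p_N=\sqrt\la$, with values in the closed first quadrant.

A solution of $-\psi''-V_l\psi=\la\psi$ that equals $Ae^{ip_ly}+Be^{-ip_ly}$ for $y\ge L$ has the form $A'e^{ip_{l-1}y}+B'e^{-ip_{l-1}y}$ for $y\le-L$. This defines a matrix $\mathsf M_l$ by $(A',B')^T=\mathsf M_l(A,B)^T$. Let $\alpha_l$ be its upper left entry and
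\begin{equation}
T_l(\la)=\frac{|p_l|}{|p_{l-1}|\,|\alpha_l|^2};\qquad\text{for a sharp step}\quad T_l=\frac{4|p_{l-1}p_l|}{|p_{l-1}+p_l|^2}.\label{T}
\end{equation}
For $\la>-c_l$ this is the transmission coefficient of step $l$. The WKB actions of the staircase are
\begin{equation}
S_j=\sum_{l>j}(p_l-p_{l-1})x_l,\qquad \Phi_l=S_l+p_lx_l=S_{l-1}+p_{l-1}x_l=kx_N-\sum_{j=l}^{N-1}\ell_jp_j.
\end{equation}

Fix $x$ and $t>0$. The slow variables come from the Lax-Levermore problem. Its solution is the unique measure $\mu\ge0$ on $[-1,0)$, of finite Green energy in $\mathbb C\setminus[0,\infty)$, for which
\begin{equation}
P(\la)=kx+4k^3t+i\int\log\frac{k+i\sqrt{-s}}{k-i\sqrt{-s}}\,d\mu(s)\label{P}
\end{equation}
satisfies
\begin{equation}
\im P\ge\im S_0\ \text{ on }[-1,0),\qquad \im P=\im S_0\ \text{ on }\operatorname{supp}\mu.\label{var}
\end{equation}
Put $\Sigma=\operatorname{supp}\mu\cup[0,\infty)$ and $P_l=P-\Phi_l$.

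\begin{prop}\label{bands}
At each real $s$, the derivative $P'(\la)$ has a convergent expansion in the powers $(\la-s)^{n/2}$, $n\ge-1$. The set $\Sigma$ is a finite union of bands $[e_0,e_1]\cup\dots\cup[e_{2g},\infty)$. Except at finitely many points, $\re P'<0$ on $\Sigma\cap(-1,0)$ and $\im P>\im S_0$ on $[-1,0)\setminus\Sigma$.
\end{prop}

The proof is in appendix~\ref{a:bands}. Let $G_n=(e_{2n-1},e_{2n})$, $n=1,\dots,g$, be the gaps. Let $\omega=(\omega_1,\dots,\omega_g)$ be the holomorphic differentials of the hyperelliptic curve branched at $e_0,\dots,e_{2g},\infty$, normalized by $\int_{G_n}\omega_{n'}=\frac12\delta_{nn'}$. They are real in the gaps and imaginary on $\Sigma$. Set
\[
\tau_{nn'}=-2\int_{\Sigma\cap(-\infty,e_{2n-1}]}\omega_{n'},\qquad\Theta(\theta)=\sum_{\mathbf n\in\mathbb Z^g}e^{\pi i\,\mathbf n\cdot\tau\mathbf n+2\pi i\,\mathbf n\cdot\theta}.
\]
The quasimomentum $\mathsf p(\la)$ of $\Sigma$ is the Abelian integral that is real on $\Sigma$, vanishes at $e_0$ and grows like $k$. It defines the mean $\bar u$ and the wavenumbers $U_n$ by
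\[
\mathsf p=k+\frac{\bar u}{2k}+O(k^{-3}),\qquad\re\mathsf p=\pi U_n\ \text{ on }G_n.
\]
The fast phases are $\theta_{0,n}=\pi^{-1}\re P|_{G_n}=-\mu([-1,e_{2n-1}])$. Finally, let
\begin{equation}
\Sigma_l=\{\la\in\Sigma:\ \re P_l'(\la)<0\},\qquad l=1,\dots,N.
\end{equation}
These sets are bounded, since $P_l'\sim6tk$. One may think of $\Sigma_l$ as the spectral components seen at $(x,t)$ that started to the left of step $l$.

\begin{theorem}\label{main}
For the data (\ref{data}) and every $x\in\mathbb R$, $t>0$, as $\eps\to0$,
\begin{equation}
u(x+\eps X,t)=\bar u+2\partial_X^2\log\Theta\Big(UX+\frac{\theta_0}{\eps}+\theta_*\Big)+o(1),\label{result}
\end{equation}
uniformly for $X$ in compact sets. The phase shift is the real vector
\begin{equation}
\theta_*=\frac1{\pi i}\sum_{l=1}^N\int_{\Sigma_l}\log T_l(\la)\,\omega.\label{shift}
\end{equation}
For $g=0$ the right-hand side of (\ref{result}) is $-e_0+o(1)$.
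\end{theorem}

The difficulty is that multiple reflections between the steps make the scattering data oscillate in $\la$ as fast as the solution itself. We view the Marchenko equation as the equation for a reproducing kernel and test it against trial functions. On each part of $\Sigma$ these are adapted to a suitable plateau, so that every reflection term is analytic and decays in the upper half-plane. No local parametrices are needed, which is why no exceptional points arise.

Several tools are borrowed. The Hardy space method goes back to Widom~\cite{Wi}, and its use in scattering and for KdV to~\cite{VY,EVY}. The function $P$ is the $g$-function of~\cite{DVZ}. We correct non-analytic trial functions in the spirit of~\cite{MM}, using a discretized potential as in~\cite{To}. Abelian integrals like (\ref{shift}) occur in the long time analysis of perturbed finite-gap solutions~\cite{MT}.

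\section{Scattering by the staircase}\label{s:scat}

Let $Z$ be the finite set consisting of the point $1$, the $-c_l$, the $e_n$, and the real zeros and singular points of the $P_l'$. Put $\dd=\min(1,\operatorname{dist}(\la,Z))$. The letters $C$ and $M$ denote positive constants independent of $\eps$, which may change from line to line.

\subsection{Amplitudes}

On plateau $j$ the Jost solutions of $-\eps^2\psi''-u_0\psi=\la\psi$ are
\[
\psi^0_+=A_je^{ip_jz/\eps}+B_je^{-ip_jz/\eps},\qquad\psi^0_-=\tilde A_je^{-ip_jz/\eps}+\tilde B_je^{ip_jz/\eps},
\]
with $A_N=\tilde A_0=1$ and $B_N=\tilde B_0=0$. We remove the large exponentials by writing
\begin{equation}
\begin{aligned}
A_j&=a_je^{iS_j/\eps},&B_j&=b_je^{i(S_j+2p_jx_{j+1})/\eps},\\
\tilde A_j&=\tilde a_je^{i(S_0-S_j)/\eps},&\tilde B_j&=\tilde b_je^{i(S_0-S_j-2p_jx_j)/\eps}.
\end{aligned}\label{amp}
\end{equation}
With $w_l=e^{2ip_l\ell_l/\eps}$ and $w_0=w_N=0$, matching across step $l$ gives
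\[
\binom{a_{l-1}}{b_{l-1}}=\mathsf M_l\binom{a_l}{w_lb_l},\qquad\binom{\tilde b_l}{\tilde a_l}=\mathsf M_l^{-1}\binom{w_{l-1}\tilde b_{l-1}}{\tilde a_{l-1}}.
\]
The entries of $p_{l-1}\mathsf M_l$ are entire in $p_{l-1},p_l$, and $\det\mathsf M_l=p_l/p_{l-1}$. For large $\la$ the matrix $\mathsf M_l$ is $O(e^{C|k|})$, and it is bounded if $\la$ is real.

Thus $a_j,b_j,\tilde a_j,\tilde b_j$ are polynomials in the $w_l$ with coefficients independent of $\eps$. On bounded sets the coefficients are $O(\dd^{-M})$ and $|w_l|\le e^{-\im\la/C\eps}$. Also $|a_0|\le C$ for $\la\ge0$. The constant terms of $a_j$ and $\tilde a_j$, which are their limits for $\im\la>0$, are
\begin{equation}
a_j^\infty=\prod_{l>j}\alpha_l,\qquad\tilde a_j^\infty=\frac{p_0}{p_j}\prod_{l\le j}\alpha_l.\label{ainf}
\end{equation}

\begin{prop}\label{lower}
On $[-1,0]$ we have $|p_0a_0|\ge1/C$. In the closed upper half-plane, $|a_0|^{-1}\le C(1+|k|^{-1/2})$.
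\end{prop}

This is proved in appendix~\ref{a:lower}. Letting $\eps\to0$ shows that $\alpha_l^{\pm1}=O(\dd^{-M})$ on bounded sets.

Now let $J$ be a component of $\Sigma\setminus Z$. Since $P_l-P_{l+1}=\ell_lp_l$, the numbers $\re P_l'$ do not increase with $l$. So there is an index $j=j(J)$ such that $J\subset\Sigma_l$ exactly for $l>j$. If $\la<-c_l$ on $J$, then $\re P'_l=\re P'<0$ there. Hence $\la>-c_j$ on $J$, and by (\ref{var})
\begin{equation}
P-S_j,\ P_j,\ P_{j+1}\ \text{ are real on }J,\qquad P_j'>0>P_{j+1}'\ \text{ on }J.\label{signs}
\end{equation}
The conditions on $P_0$ and $P_{N+1}$ are omitted; they are not needed because $\tilde b_0=b_N=0$. On the unbounded component, $j=N$. By (\ref{T}) and (\ref{ainf}),
\begin{equation}
p_j|a_j^\infty|^2=\frac{|k|}{\gamma}\ \text{ on }J,\qquad\gamma(\la)=\prod_{l:\ \la\in\Sigma_l}T_l(\la).\label{gamma}
\end{equation}

\subsection{The Marchenko space}

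The reflection coefficient $R=\tilde B_N/\tilde A_N$, extended by $R(-\bar k)=\overline{R(k)}$, is analytic in $\im k>0$ off $[0,i]$. Put $\vartheta=k(x+\eps X)+4k^3t$ and let $\Gamma$ be the line $\im k=2$. Let $\mathbb H$ be the operator on $L^2(0,\infty)$ with kernel $\frac1{2\pi}\int_\Gamma Re^{2i\vartheta/\eps}e^{ik(y+y')}dk$. By~\cite{Ry,GR}, for $t>0$ it is of trace class, $1+\mathbb H>0$, and the solution of (\ref{kdv}) is the smooth function
\begin{equation}
u(x+\eps X,t)=2\partial_X^2\log\det(1+\mathbb H).\label{dyson}
\end{equation}

Let $\cH$ be the real space of functions $f$ such that $e^{-i\vartheta/\eps}f$ is the Fourier transform of a real function in $L^2(0,\infty)$. Equivalently, $e^{-i\vartheta/\eps}f$ lies in the Hardy space $H^2$ of $\im k>0$, and $f(-\bar k)=\overline{f(k)}$. As a function of $\la$, $f$ is real on the negative axis. We give $\cH$ the inner product defined by $1+\mathbb H$. Collapsing $\Gamma$ onto $\mathbb R\cup[0,i]$ gives
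\begin{equation}
\langle f,\phi\rangle=\frac1{2\pi}\int_{-1}^\infty\cB(f,\phi)\,d\la,\qquad\cB(f,\phi)=\re\frac{f(\bar\phi+R\phi)}{k}.\label{ip}
\end{equation}

Let $\psi(X,\la)\sim e^{i\vartheta/\eps}$, $X\to+\infty$, be the Jost solution of $-\psi_{XX}-u\psi=\la\psi$ at time $t$, and write $[f_1,f_2]=f_1\partial_Xf_2-f_2\partial_Xf_1$. The Marchenko equation~\cite{Ma} is equivalent to the factorization of $(1+\mathbb H)^{-1}$ by the transformation operator. It says that the reproducing kernel of $\cH$ is
\begin{equation}
\cK_\eps(\la,\la_0)=\int_X^\infty\psi(Y,\la)\psi(Y,\la_0)\,dY=\frac{[\psi(\la_0),\psi(\la)]}{\la-\la_0}.\label{kernel}
\end{equation}
Differentiating the determinant gives $\partial_X\log\det(1+\mathbb H)=\frac i\pi\int_\Gamma kR\,\cK_\eps(\la,\la)\,dk$. One more derivative gives the trace formula of~\cite{DT},
\begin{equation}
u=\frac2\pi\im\int_{\Gamma_+}R\psi^2\,d\la,\label{trace}
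\end{equation}
where $\Gamma_+$ is the right half of $\Gamma$.

The form $\cB$ can be expressed through any plateau that carries propagating waves.

\begin{prop}\label{form}
Let $\la>-c_j$, $\la\notin Z$, and $\phi=A_j\eta+B_j\bar\eta$ with $\eta\in\mathbb C$. Let $f\in\mathbb C$, with $f$ real if $\la<0$. Then
\begin{equation}
\cB(f,\phi)=\re\frac{f(\tilde A_j\bar\eta+\tilde B_j\eta)}{p_0A_0}.\label{local}
\end{equation}
\end{prop}

\noindent{\it Proof:} Let $\check\psi$ be the solution equal to $e^{-ikz/\eps}$ on plateau $N$. Comparing Wronskians with $\psi_+^0$ gives
\[
\frac{\psi^0_-}{p_0A_0}=\frac{\check\psi+R\psi^0_+}{k}.
\]
Apply the linear functional $\Lambda$ whose values are $\eta$ and $\bar\eta$ on the solutions equal to $e^{\pm ip_jz/\eps}$ on plateau $j$. It commutes with conjugation, and $\Lambda\psi_+^0=\phi$. For $\la>0$ we have $\Lambda\check\psi=\bar\phi$. For $\la<0$ both $\Lambda\check\psi$ and $\phi$ are real while $k$ is imaginary, so neither $f\Lambda\check\psi/k$ nor $f\bar\phi/k$ has a real part.\hfill$\Box$

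\medskip
Take $j=0$ and $f=\phi$; every admissible $f$ has this form. Then (\ref{local}) reads
\[
2p_0\cB(f,f)=|f/A_0|^2+(1-|B_0/A_0|^2)|\eta|^2.
\]
Here $|B_0|\le|A_0|$, with equality for $\la<0$. With Proposition~\ref{lower} and $|R|\le1$ on $\la>0$, we obtain
\begin{equation}
\frac{|f|^2}{2p_0|A_0|^2}\le\cB(f,f)\le\begin{cases}C|f|^2e^{2\im S_0/\eps},&-1<\la<0,\\ 2|f|^2/k,&\la>0.\end{cases}\label{bounds}
\end{equation}
So (\ref{ip}) is an inner product on all boundary functions that are real for $\la<0$, whether analytic or not.

\section{The finite-gap limit problem}\label{s:fg}

Let $\Omega=\mathbb C\setminus\Sigma$. Consider functions analytic for $\im\la>0$ that are real on $(-\infty,e_0)$ and have constant argument modulo $\pi$ on each gap. By reflection they become multivalued functions on $\Omega$ with single-valued modulus. The Hardy class $H^2(\Omega)$, the Smirnov class and outer functions refer to such functions~\cite{Wi}.

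For $\theta\in\mathbb R^g$ put $q=\bar u+2\partial_X^2\log\Theta(UX+\theta)$ and
\[
\Psi_\pm=\sqrt{\mathcal G}\,e^{\pm i\mathsf pX}\frac{\Theta(0)\,\Theta(UX+\theta\mp\mathcal A)}{\Theta(\mathcal A)\,\Theta(UX+\theta)},\qquad\mathcal A=\int_{-\infty}^\la\omega,\qquad\mathcal G=\frac1{2\sqrt{e_0-\la}}\prod_{n=1}^g\sqrt{\frac{\la-e_{2n-1}}{\la-e_{2n}}}.
\]
These are the Baker-Akhiezer functions~\cite{BBEIM}. They solve $-\Psi_{XX}-q\Psi=\la\Psi$, and $[\Psi_+,\Psi_-]=1$. They are positive for $\la<e_0$ and are $O(\dd^{-1/4})$ on bounded sets, uniformly in $\theta$. Moreover,
\begin{equation}
\Psi_-=i\overline{\Psi_+}\ \text{ on }\Sigma,\qquad\arg\Psi_\pm=\mp\pi\theta_n\pmod\pi\ \text{ on }G_n.\label{BA}
\end{equation}
Indeed, on $\Sigma$ we have $\arg\mathcal G=\pi/2$ and $\bar{\mathcal A}=-\mathcal A$ modulo $\mathbb Z^g$. On $G_n$ we have $\mathcal G>0$, and $\mathcal A$ plus half the $n$-th row of $\tau$ is real. The quasi-periodicity of $\Theta$ then gives (\ref{BA}).

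Let $\cD$ be the outer function, positive for $\la<e_0$, with $|\cD|^2=2|k|/\gamma$ on $\Sigma$. The function $\log(\cD/\sqrt{-2ik})$ has real part $-\frac12\log\gamma$ on $\Sigma$ and is bounded at infinity. Its integral against $\omega_n$ over the real axis vanishes by Cauchy's theorem. The imaginary part of this identity is
\begin{equation}
\arg\cD=\frac1i\int_\Sigma\log\gamma\;\omega_n=\pi\theta_{*,n}\quad\text{on }G_n.\label{argD}
\end{equation}
This is the origin of formula (\ref{shift}). For $\la_1<-1$ define
\[
(F,h)=\frac1\pi\re\int_\Sigma\frac{F\bar h}{|\cD|^2}\,d\la,\qquad\cK(\la,\la_1)=\cD(\la)\cD(\la_1)\frac{[\Psi_+(\la_1),\Psi_+(\la)]}{\la-\la_1}.
\]
The kernel $\cK$ is $\cD(\la)\cD(\la_1)\int_X^\infty\Psi_+(Y,\la)\Psi_+(Y,\la_1)\,dY$. It is $O(e^{ikX}/k)$ at infinity and has finite norm.

\begin{prop}\label{repr}
Suppose that $Fe^{-i\mathsf pX}$ is in the Smirnov class, $(F,F)<\infty$, and $\arg F=\pi(\theta_{*,n}-\theta_n)$ modulo $\pi$ on each $G_n$. Then $(F,\cK(\cdot,\la_1))=F(\la_1)$.
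\end{prop}

\noindent{\it Proof:} By (\ref{BA}),
\[
(F,\cK(\cdot,\la_1))=\frac{\cD(\la_1)}\pi\im\int_\Sigma\frac{F(\la)}{\cD(\la)}\,\frac{[\Psi_+(\la_1),\Psi_-(\la)]}{\la-\la_1}\,d\la.
\]
By (\ref{BA}) and (\ref{argD}) the integrand is real in the gaps, so it is single-valued in $\Omega$. Apart from the pole at $\la_1$, it is in the Smirnov class, and it is integrable on $\Sigma$. The residue theorem therefore applies and gives $F(\la_1)[\Psi_+,\Psi_-]=F(\la_1)$.\hfill$\Box$

\section{Proof of Theorem \ref{main}}\label{s:proof}

From now on $\theta=\theta_0/\eps+\theta_*$. By compactness it is enough to treat a sequence $\eps\to0$ along which $\theta$ converges modulo $\mathbb Z^g$. In limiting statements, $q$ and $\cK$ are taken at the limit of $\theta$. The variable $X$ is fixed until section~\ref{s:point}.

\subsection{Weak limits}

Given a function $h$ on $\Sigma$, we define $\cR h$ to be zero off $\Sigma$. On each component $J$ we put $H=h/a_j^\infty$, $\eta=e^{i(P-S_j)/\eps}H$ and
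\begin{equation}
\cR h=A_j\eta+B_j\bar\eta=e^{iP/\eps}\big(a_jH+b_je^{-2iP_{j+1}/\eps}\bar H\big).\label{Rh}
\end{equation}
This is real for $\la<0$, where $B_j=\bar A_j$. For $f=e^{iP/\eps}F$, eqs.~(\ref{local}) and (\ref{amp}) give
\begin{equation}
\cB(f,\cR h)=\re\frac{F\big(\tilde a_j\bar H+\tilde b_je^{2iP_j/\eps}H\big)}{p_0a_0}.\label{pair}
\end{equation}
By (\ref{signs}), the exponentials $e^{-2iP_{j+1}/\eps}$ and $e^{2iP_j/\eps}$ both decay above $J$. This is the reason for choosing the plateau $j(J)$. Taking $f=\cR h$ in (\ref{pair}) shows that, for a suitable $M$,
\begin{equation}
\|\cR h\|^2+(h,h)\le C\|h\|_*^2,\qquad\|h\|_*^2=\int_\Sigma\frac{|h|^2\dd^{-M}}{1+|k|}\,d\la.\label{star}
\end{equation}

\begin{prop}\label{weak}
Let $f_\eps\in\cH$ with $\|f_\eps\|\le C$. Then $F_\eps=e^{-iP/\eps}f_\eps$ is locally bounded in $\Omega$. A subsequence converges to a function $F$ that satisfies the hypotheses of Proposition~\ref{repr}. Along this subsequence, $\langle f_\eps,\cR h_\eps\rangle\to(F,h)$ whenever $\|h\|_*<\infty$ and $\|h_\eps-h\|_*\to0$.
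\end{prop}

\noindent{\it Proof:} On $\Sigma$ we have $\im P=\im S_0$ and $|a_0|\le C\dd^{-M}$. The lower bound in (\ref{bounds}) gives
\[
\int_\Sigma\frac{|F_\eps|^2\dd^{M}}{1+|k|}\,d\la\le C.
\]
For each $\eps$, the modulus of $F_\eps e^{-i\mathsf pX}$ is $|e^{-i\vartheta/\eps}f_\eps|$ times a bounded function, so $F_\eps e^{-i\mathsf pX}$ is in the Smirnov class. Multiply it by the fixed outer function that converts the weight above into harmonic measure. By Smirnov's theorem the products are bounded in $H^2(\Omega)$.

This gives local boundedness and a limit $F$ with the Smirnov property. The argument of $F_\eps$ on $G_n$ is $-\pi\theta_{0,n}/\eps=\pi(\theta_{*,n}-\theta_n)$, which passes to the limit. It also gives $|F_\eps|\le C(\im\la)^{-1/2}$ near compact subsets of $J$.

Suppose that functions analytic above $J$ obey this last bound, have boundary values bounded in $L^2_{loc}(J)$, and converge pointwise above $J$. Then their boundary values converge weakly in $L^2_{loc}(J)$. To see this, write the integral against a smooth test function as an area integral by Green's formula and use dominated convergence.

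Let $h$ be bounded with compact support in $\Sigma\setminus Z$. We apply this remark to the coefficients of $\bar H$ and $H$ in (\ref{pair}), using Proposition~\ref{lower}. By (\ref{ainf}) they tend to $F/(p_ja_j^\infty)$ and $0$. With (\ref{gamma}) this gives $\langle f_\eps,\cR h\rangle\to(F,h)$.

The same argument with $f=\cR h$ gives $\|\cR h\|^2\to(h,h)$, since every term other than $a_j\tilde a_j|H|^2/(p_0a_0)$ contains a decaying exponential. By the Cauchy-Schwarz inequality, $|(F,h)|\le C(h,h)^{1/2}$ for all such $h$, so $(F,F)<\infty$. The general case follows from (\ref{star}) by density.\hfill$\Box$

\subsection{Trial functions}

For each $s\in Z\cap\Sigma$ choose another point $s'\in Z$ in the same band, and put $\zeta_s=\sqrt{(\la-s)/(\la-s')}$. This function has positive real part in $\Omega$ and is positive on $\mathbb R\setminus\Sigma$. For $\delta>0$ and a large integer $n_0$ let
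\begin{equation}
h_\eps=\Xi_\delta\,\cK(\cdot,\la_1),\qquad\Xi_\delta=\prod_{s\in Z\cap\Sigma}\Big(\frac{\zeta_s}{\zeta_s+\delta}\Big)^{n_0},\label{trial}
\end{equation}
where $\cK$ is taken at $\theta=\theta_0/\eps+\theta_*$. Then $|\Xi_\delta|\le1$, and $\Xi_\delta\to1$ off $Z$ as $\delta\to0$. By (\ref{BA}) and (\ref{argD}), $e^{iP/\eps}h_\eps$ is real on $\mathbb R\setminus\Sigma$. This is the property that forces the value of $\theta$.

\begin{prop}\label{lift}
Fix $\delta>0$, $\la_0<-1$ and a sufficiently large $n_0$. There are $\phi_\eps\in\cH$ such that
\[
\|\phi_\eps-\cR h_\eps\|\to0,\qquad e^{-iP(\la_0)/\eps}\phi_\eps(\la_0)-h_\eps(\la_0)\to0.
\]
\end{prop}

\noindent{\it Proof:} We first construct an almost analytic function. Around each bounded component $J$ take the lens $\re\la\in J$, $|\im\la|\le\beta\,\dd(\re\la)$, with $\beta$ small. Every factor of $H=h_\eps/a_j^\infty$ continues analytically across $J$; for $\cD$ this follows by Schwarz reflection. In the whole lens $H=O(\dd^{n_0/2-M})$, with $M$ independent of $n_0$. By (\ref{signs}) and Proposition~\ref{bands}, in the upper half of the lens
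\[
\im P_{j+1}\le-\dd^M\im\la/C.
\]
Let $\chi$ be a cutoff supported in the lens, equal to $1$ for $|\im\la|\le\frac12\beta\,\dd(\re\la)$, with $|\nabla\chi|\le C/\dd$. For $\im\la\ge0$ put
\[
\phi^\circ=e^{iP/\eps}\Big(h_\eps+\chi\big[(a_j-a_j^\infty)H+b_je^{-2iP_{j+1}/\eps}\,\overline{H(\bar\la)}\big]\Big)
\]
in the lenses, and $\phi^\circ=e^{iP/\eps}h_\eps$ elsewhere. When $j=N$ the square bracket vanishes, so the unbounded component needs no lens.

On $\Sigma$ we have $\phi^\circ=\cR h_\eps$. On $[-1,0]\setminus\Sigma$, eq.~(\ref{bounds}) bounds $\cB(\phi^\circ,\phi^\circ)$ by $Ce^{-2\im(P-S_0)/\eps}$. By Proposition~\ref{bands} and dominated convergence,
\begin{equation}
\|\phi^\circ-\cR h_\eps\|\to0.\label{gap}
\end{equation}
The function $\phi^\circ$ is continuous, and real on the negative axis. It therefore extends continuously to $\im k>0$ by $\phi^\circ(-\bar k)=\overline{\phi^\circ(k)}$. Its $\bar\partial$ derivative is supported where $\nabla\chi\ne0$, and there $\im\la$ is comparable to $\dd$. Hence, for large $n_0$,
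\begin{equation}
|\bar\partial\phi^\circ|\,e^{\im P/\eps}\le C\dd^{n_0/2-M}e^{-\dd^M/C\eps}\le C\eps^3\dd.\label{dbar}
\end{equation}

To remove this error we need an analytic function of about the size of $e^{iP/\eps}$. Let $\Pi(k)$ be the product of the factors $(k-i\sigma)/(k+i\sigma)$ over the points $\sigma$ where $\mu([-\sigma^2,0))$ reaches a new positive multiple of $\eps$. The counting function of these points differs from $\mu([-\sigma^2,0))/\eps$ by a quantity in $(-1,0]$. As $\sigma$ runs from $0$ to $\infty$, the function $\log|(k+i\sigma)/(k-i\sigma)|$ rises from $0$ to a maximum of at most $\log(2|k|/|\re k|)$ and then falls back to $0$. Integration by parts gives
\begin{equation}
\Big|\log|\Pi|+\frac v\eps\Big|\le\log\frac{2|k|}{|\re k|},\qquad v=\im(P-kx-4k^3t).\label{Pi}
\end{equation}
The modulus $|\Pi|$ increases with $|\re k|$, and $v$ is H\"older continuous with exponent $1/2$ by Proposition~\ref{bands}. So on bounded parts of the imaginary axis
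\begin{equation}
|\Pi(k)|\le|\Pi(k+\eps^2)|\le C\eps^{-2}e^{-v(k)/\eps}.\label{Pi2}
\end{equation}
Now define, with $\bar\partial$ taken in $k$ and $dA$ the area element,
\[
\phi^\sharp(k)=\frac{\Pi(k)e^{i\vartheta(k)/\eps}}\pi\iint_{\im k'>0}\frac{\bar\partial\phi^\circ}{\Pi e^{i\vartheta/\eps}}(k')\,\frac{dA(k')}{k-k'},\qquad\phi_\eps=\phi^\circ-\phi^\sharp.
\]
The function $e^{-i\vartheta/\eps}\phi_\eps$ is analytic in $\im k>0$, bounded, symmetric and $O(1/k)$. Hence $\phi_\eps\in\cH$.

On the support of $\bar\partial\phi^\circ$, which lies in a fixed compact set, $|k|/|\re k|\le C/\dd$. By (\ref{dbar}) and (\ref{Pi}) the double integral is $O(\eps^3/(1+|k|))$. The same bound holds for $\phi^\sharp$ on $\la>0$. By (\ref{Pi2}), $|\phi^\sharp|\le C\eps e^{-\im P/\eps}$ on $[-1,0]$ and at $\la_0$. Then (\ref{bounds}) and (\ref{var}) give $\|\phi^\sharp\|=O(\eps)$. Together with (\ref{gap}) this proves the proposition.\hfill$\Box$

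\subsection{Convergence of the kernel}

For $\la_0<-1$ the number $e^{-iP(\la_0)/\eps}$ is real. Take $f_\eps=e^{-iP(\la_0)/\eps}\cK_\eps(\cdot,\la_0)$. Then $\|f_\eps\|^2=F_\eps(\la_0)$. Proposition~\ref{weak}, applied to $f_\eps/\|f_\eps\|$, gives $F_\eps(\la_0)\le C\|f_\eps\|$. So $\|f_\eps\|\le C$.

Let $F$ be any limit of $F_\eps$. The reproducing property of $\cK_\eps$ reads
\[
\langle f_\eps,\phi_\eps\rangle=e^{-iP(\la_0)/\eps}\phi_\eps(\la_0).
\]
For large $n_0$ the functions (\ref{trial}) converge in the norm $\|\cdot\|_*$. Propositions~\ref{weak} and~\ref{lift} give
\[
(F,\Xi_\delta\cK(\cdot,\la_1))=\Xi_\delta(\la_0)\cK(\la_0,\la_1).
\]
We let $\delta\to0$ by dominated convergence and apply Proposition~\ref{repr}. The result is $F(\la_1)=\cK(\la_0,\la_1)$.

Fix two distinct points $\la_0,\la_1<-1$ and put $\psi_n(X)=e^{-iP(\la_n)/\eps}\psi(X,\la_n)$. We have shown that for every $X$
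\begin{equation}
\int_X^\infty\psi_n\psi_{n'}\,dY\to\cD(\la_n)\cD(\la_{n'})\int_X^\infty\Psi_+(Y,\la_n)\Psi_+(Y,\la_{n'})\,dY>0,\qquad n,n'\in\{0,1\}.\label{conv}
\end{equation}
The integrals of $\psi_n^2$ and of $(\psi_0+\psi_1)^2$ are monotone in $X$ and have continuous limits. Hence the convergence is locally uniform.

\subsection{Pointwise convergence}\label{s:point}

We claim that for any fixed real polynomial $Q$ and all $f_0,f_1\in\cH$,
\begin{equation}
\Big|\im\int_{\Gamma_+}RQ(\la)f_0f_1\,d\la\Big|\le C\|f_0\|\,\|f_1\|,\label{bil}
\end{equation}
locally uniformly in $X$. The integrand is real for $\la<-1$. We may therefore deform $\Gamma_+$ to the segment $-1\le\la\le k_1^2$ followed by the ray $\arg(k-k_1)=\pi/6$, where $k_1$ is large and fixed.

On $[-1,0]$ the estimate follows from $\im(Rf_0f_1)=|k|\cB(f_0,f_1)$. On $\la>0$, eq.~(\ref{bounds}) gives $\int_0^\infty|f|^2p_0^{-1}d\la\le C\|f\|^2$, which handles $[0,k_1^2]$. It also bounds $\frac k{k+i}e^{-i\vartheta/\eps}f$ in $H^2$, and hence in $L^2$ of the ray. On the ray $\im k^3\ge2|k|^2\im k$. Also $|Re^{2ikx_N/\eps}|\le Ce^{C|k|}$ there, because $\tilde a_N=p_0a_0/k$ is bounded below. So $|Re^{2i\vartheta/\eps}|\le Ce^{-\im k}$ on the ray for large $k_1$ and small $\eps$, and (\ref{bil}) follows.

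Now take $f_n=e^{-iP(\la_n)/\eps}\cK_\eps(\cdot,\la_n)$, whose norms are locally bounded in $X$. By (\ref{kernel}), $(\la-\la_n)f_n=[\psi_n,\psi]$. Solving for $\psi$ and $\psi_X$ gives
\[
\begin{aligned}
{}[\psi_0,\psi_1]\,\psi&=\psi_1(\la-\la_0)f_0-\psi_0(\la-\la_1)f_1,\\
[\psi_0,\psi_1]\,\psi_X&=\psi_1'(\la-\la_0)f_0-\psi_0'(\la-\la_1)f_1.
\end{aligned}
\]
The Wronskian $[\psi_0,\psi_1]=(\la_1-\la_0)\int_X^\infty\psi_0\psi_1\,dY$ stays away from zero by (\ref{conv}). Inserting these formulas in (\ref{trace}) and in its $X$ derivative, and using (\ref{bil}), we get
\[
|u|\le C(\psi_0^2+\psi_1^2),\qquad|u_X|\le C(\psi_0^2+\psi_1^2+\psi_0'^2+\psi_1'^2).
\]
By (\ref{conv}) the $\psi_n$ are bounded in $L^2_{loc}$, so $u$ is bounded in $L^1_{loc}$. Gronwall's inequality for $\psi_n''=-(\la_n+u)\psi_n$ then bounds $\psi_n$ and $\psi_n'$ locally uniformly. Hence $u$ is bounded in $C^1_{loc}$.

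By the Arzel\`a-Ascoli theorem, along a subsequence $u$ converges locally uniformly and $\psi_0$ converges in $C^2_{loc}$. By (\ref{conv}) the limit of $\psi_0$ is $\pm\cD(\la_0)\Psi_+(X,\la_0)$, which has no zeros. Therefore $u=-\la_0-\psi_0''/\psi_0\to q$. This proves Theorem~\ref{main}.\hfill$\Box$

\section{One and two steps}\label{s:ex}

For $g=1$ write $(e_0,e_1,e_2)=(-r_3,-r_2,-r_1)$ and $m=(r_2-r_1)/(r_3-r_1)$. Let $K$ and $E$ be the complete elliptic integrals. At $X=0$ eq.~(\ref{result}) becomes
\begin{equation}
u=r_1-r_2+r_3+2(r_2-r_1)\,\mathrm{cn}^2\Big(2K(m)\Big[\frac{\theta_0}\eps+\frac12+\theta_*\Big];m\Big)+o(1).\label{cn}
\end{equation}
In this notation the conclusion of~\cite{ACR} is $\theta_*=0$.

For a step at $x_1=0$ from level $1$ to level $c$, let $0<m<1$, $r=c+(1-c)m$ and
\begin{equation}
P_1(\la)=6t\int_{-1}^\la\frac{(s+\nu)\sqrt{s+r}}{\sqrt{s+1}\sqrt{s+c}}\,ds.\label{P1}
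\end{equation}
The constant $\nu\in(c,r)$ is fixed by requiring the integral over $(-r,-c)$ to vanish. Then $\im P_1=0$ on $[-1,-r]\cup[-c,\infty)$ and $\im P_1>0$ in the gap. Also $P_1'<0$ on $(-1,-r)$ and $P_1'>0$ on $(-c,\infty)$. At infinity $P_1=4k^3t+kx+O(1/k)$ with $x=6t(2\nu+r-1-c)$. This is the GP solution~\cite{GP,EGKT,ACR},
\begin{equation}
\frac xt=6c+(1-c)v_2(m),\qquad v_2=2(1+m)-\frac{4m(1-m)K}{E-(1-m)K},\label{GP}
\end{equation}
with fast phase $\theta_0=-2t(1-c)^{3/2}m(1-m)/(E-(1-m)K)$.

\subsection{One step}

For $N=1$ we have $c=0$, $P=P_1$ and $\Sigma_1=[-1,-m]$. Eq.~(\ref{shift}) gives
\begin{equation}
\theta_*(m)=-\frac1{2\pi K(m)}\int_{\sqrt m}^1\frac{\log T_1(-s^2)\,ds}{\sqrt{(1-s^2)(s^2-m)}}.\label{one}
\end{equation}
For a sharp step $T_1(-s^2)=4s\sqrt{1-s^2}$. The integral is evaluated in appendix~C of~\cite{ACR}, and
\begin{equation}
\theta_*(m)=\frac18-\frac{K(1-m)}{2\pi K(m)}\log\big[4(m(1-m))^{1/4}\big].\label{sharp}
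\end{equation}
For any other profile, Proposition~\ref{lower} shows that $\log T_1$ differs from the sharp case by a bounded function. So $\theta_*$ changes by $O(K(1-m)/K(m))$. For every profile, therefore,
\[
\theta_*\to\frac14\quad(m\to1),\qquad\theta_*\sim\frac{(\log m)^2}{8\pi^2}\quad(m\to0),
\]
and the shift is never constant.

Formula (\ref{one}) is not new. It is the shift of~\cite{EGKT,EGT,EPT}, recovered here as a special case that includes discontinuous data. Thus the conflict noted in~\cite{ACR} is resolved in favor of a variable shift. The sign of (\ref{sharp}) relative to $\theta_0$ is opposite to the one printed in appendix~C of~\cite{ACR}. As a check on ours, formally inserting $\theta_*=1/4$ in (\ref{cn}) places the leading crests at $4t-x\approx(n-\frac14)\eps\log(t/\eps)$, where Khruslov~\cite{Kh} found them.

The shift is easy to miss numerically. For instance $\theta_*(1/2)=\frac18-\frac{3\log2}{4\pi}\approx-0.04$, which is within the deviation $0.1$ reported in~\cite{ACR}. It is also compatible with the fact, shown there, that the Whitham equations have no $O(\eps)$ term. Their solutions may still have one: for any function $f$, the perturbation $\delta r_2=\eps f(m)/t$ solves the equation $\partial_tr_2+v_2\partial_xr_2=0$ linearized about (\ref{GP}). The modulation equations leave $f$ free.

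\subsection{Two steps: a shift before the collision}

\begin{prop}\label{two}
Let $N=2$, $x_1=0$, $x_2=\ell$, $c_1=c$ and $0<t\le\ell/12$, so that the two DSWs have not met. Let $x$ lie inside the rear DSW, and define $m$ by (\ref{GP}). Then $\Sigma=[-1,-r]\cup[-c,\infty)$ and $\theta_0$ are the same as if the second step were absent. The phase shift exceeds its value in that case by
\begin{equation}
\frac{\sqrt{1-c}}{4\pi K(m)}\int_{\la_*}^\infty\frac{\log(1/T_2(\la))\,d\la}{\sqrt{(\la+1)(\la+r)(\la+c)}}>0,\label{prec}
\end{equation}
where $\la_*$ is the positive root of $12t(\la+\nu)\sqrt{(\la+r)/(\la+1)}=\ell$.
\end{prop}

\noindent{\it Proof:} Take $P=P_1+\Phi_1$, with $P_1$ from (\ref{P1}) and $\Phi_1=(k-p_1)\ell$. On $[-1,\infty)$ we have $\im\Phi_1=\im S_0$. For $\la>-c$,
\[
P_2'=\frac1{2p_1}\Big(12t(\la+\nu)\sqrt{\frac{\la+r}{\la+1}}-\ell\Big).
\]
The expression in parentheses is increasing, and it is negative at $\la=0$ because $12t\le\ell$. On $(-c,0)$ we have $\re P'=P_2'<0$. So $P$ has the form (\ref{P}) with $\mu\ge0$, and it satisfies (\ref{var}). This gives $\Sigma$ and $\theta_0$, as well as $\Sigma_1=[-1,-r]$ and $\Sigma_2=\Sigma\cap(-\infty,\la_*)$ up to finitely many points. The term $l=1$ in (\ref{shift}) is the shift of the first step alone.

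For the term $l=2$, note that $\log T_2$ is the real part of $\log(p_2/(p_1\alpha_2^2))$. This function is analytic for $\im\la>0$, vanishes at infinity and is real for $\la<-c$. Cauchy's theorem, used as in (\ref{argD}), gives $\int_\Sigma\log T_2\,\omega=0$. We may therefore replace $\int_{\Sigma_2}$ by $-\int_{\la_*}^\infty$. On the last band
\[
\omega=\frac{i\sqrt{1-c}}{4K(m)}\,\frac{d\la}{\sqrt{(\la+1)(\la+r)(\la+c)}},
\]
which gives (\ref{prec}). The integral is positive because $T_2\le1$ is real analytic on $\la>0$ and tends to $0$ as $\la\to0$.\hfill$\Box$

\medskip
The range $\la>\la_*$ corresponds to the short waves emitted by the second step that have already passed the point $x$. They do not appear in the Whitham solution, and between the two DSWs $u\to c$. Nevertheless they move the crests of the rear DSW by a finite fraction of a wavelength. After the collision the shifts are given by the general formula (\ref{shift}).

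\section{Conclusion}

We have obtained the complete leading order solution of the small dispersion KdV equation for decreasing staircases, before, during and after the interaction of the DSWs. Each step contributes an Abelian integral of the logarithm of its transmission coefficient to the phase. The shift depends on the profiles of the steps at scale $\eps$, and on steps whose shocks have not yet arrived. It therefore cannot be found from the leading order Whitham solution alone.

The theorem gives no rate of convergence and no uniformity in $(x,t)$. For one smooth step, inside the DSW, the error bound of~\cite{EPT} is sharper. Non-monotone data, and jumps between non-constant smooth states, are not covered.

\appendix

\section{Proof of Proposition \ref{bands}}\label{a:bands}

The Green potential $v=\im(P-kx-4k^3t)$ minimizes the Dirichlet integral in $\mathbb C\setminus[0,\infty)$ among functions that vanish on the boundary and satisfy the inequality in (\ref{var}). The obstacle is continuous and $O(|k|)$, so the admissible class is not empty. Thus $v$ exists, is unique and is continuous in this domain. Each $P_l'$ is locally square integrable with respect to area.

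On $I_l=(-c_{l-1},-c_l)$ the function $\Phi_l$ is purely imaginary and $\im\Phi_l=\im S_0$. So $\im P_l$ solves the Signorini problem with zero obstacle there, and $P_l'$ is continuous up to $I_l$~\cite{Le,Ca}. The real part $\re P_l'=-\pi\,d\mu/d\la$ vanishes where $\im P_l>0$, and $\im P_l'$ vanishes where $\im P_l=0$. Hence $(P_l')^2$ is real on $I_l$ and continues analytically across it, as in~\cite{Le}.

It remains to treat the points $s=-c_l$. It is enough to find $l'$ such that $(P_{l'}')^2$ is real on both sides of $s$. That function is then analytic and integrable in a punctured disc, so it has at most a simple pole. For $l=0$ we take $l'=1$, and for $l=N$ we take $l'=N$.

Let $0<l<N$ and put $W=\im P_{l+1}$ on the real axis. If $W=0$ on a right neighborhood of $s$, we take $l'=l$. If a left neighborhood of $s$ does not meet $\operatorname{supp}\mu$, we take $l'=l+1$. We show that one of these cases occurs. Near $s$, with $\mu$ restricted to a neighborhood of $s$,
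\[
W(\la)=-\int\log|\la-s'|\,d\mu(s')+\text{a smooth function}.
\]
To the right of $s$ we have $W\ge0$. To the left, $\im P_l=W+\ell_l\sqrt{s-\la}$. If $W(s)>0$, the second case holds by continuity. So let $W(s)=0$, and suppose that points with $W>0$ accumulate at $s$ from the right. We claim that
\begin{equation}
\int\frac{d\mu(s')}{|s-s'|}<\infty.\label{fin}
\end{equation}
There are two possibilities. If $W>0$ on a whole right neighborhood of $s$, then $\mu$ vanishes there and
\[
0\le W(\la)=-\int_{s'<s}\log\Big(1+\frac{\la-s}{s-s'}\Big)d\mu(s')+O(\la-s).
\]
Dividing by $\la-s$ and letting $\la\downarrow s$ gives (\ref{fin}). Otherwise infinitely many components of $\{W>0\}$ accumulate at $s$. At a maximum point $\la$ in each of them $W''\le0$, so $\int(\la-s')^{-2}d\mu\le C$. Fatou's lemma again gives (\ref{fin}).

Since $\log|(\la-s')/(s-s')|\le|\la-s|/|s-s'|$, eq.~(\ref{fin}) implies $W\ge-C|\la-s|$. Hence $\im P_l>0$ on a left neighborhood of $s$, which is the second case.

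The expansion of $P'$ follows, and each $P_l'$ has an expansion of the same kind. Since $P_l'\sim6tk$, it has finitely many real zeros and singular points. These divide $I_l$ into finitely many intervals. Where $(P_l')^2>0$, the density of $\mu$ is positive. Where $(P_l')^2<0$, the measure vanishes and $\im P_l\ge0$ is strictly monotone, hence positive. This proves the remaining statements.\hfill$\Box$

\section{Proof of Proposition \ref{lower}}\label{a:lower}

For $\la>0$, conservation of the Wronskian gives $p_0(|A_0|^2-|B_0|^2)=k$, so $|a_0|^2\ge k/p_0$.

For $\la<0$ the solution $\psi=\psi_+^0$ is real. The function $\mathcal E=\eps^2\psi'^2+(\la+u_0)\psi^2$ vanishes on plateau $N$ and satisfies $d\mathcal E=\psi^2du_0\le0$. So $\mathcal E\ge0$. On the half-line where $\la+u_0\le0$, the solution $\psi$ is positive and decreasing, and therefore
\begin{equation}
-\eps\psi'/\psi\ge\sqrt{-\la-u_0}.\label{ric}
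\end{equation}
Replacing $u_0$ by the sharp staircase changes the integral of the right-hand side by $O(\eps)$, uniformly in $\la$.

For $\la<-1$ we have $A_0e^{ip_0z/\eps}=\frac12(\psi-\eps\psi'/|p_0|)\ge\psi$ on plateau $0$. Integrating (\ref{ric}) gives $a_0\ge1/C$.

For $-c_{l-1}\le\la\le-c_l$, let $z_l$ be the right end of the support of $du_0$ in step $l$. Integrating (\ref{ric}) gives $\psi(z_l)\ge e^{-\im S_0/\eps}/C$. Since $\psi'(z_l)\le0$ and $|\eps^2\psi''|\le|\psi|$, Sturm comparison gives $\psi\ge\psi(z_l)\cos1$ on $[z_l-\eps,z_l]$. The mass of $|du_0|$ on this interval is positive and independent of $\eps$. Hence
\[
4|p_0A_0|^2=\mathcal E(-\infty)=\int\psi^2|du_0|\ge e^{-2\im S_0/\eps}/C,
\]
which is the first assertion.

Thus $\sqrt{k/(k+i)}\,/a_0$ is bounded by $C$ on the real axis. For fixed $\eps$ it is continuous up to the axis and tends to $1$ at infinity. It is analytic for $\im\la>0$, because a self-adjoint operator has no non-real eigenvalues. The maximum principle gives the second assertion.\hfill$\Box$

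\end{document}
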